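\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\D}{\mathbb D}\newcommand{\Z}{\mathbb Z}
\newcommand{\area}{\operatorname{area}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title{Zero area of the quartic Fibonacci Julia set\\ without computer assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove by hand that the Julia set of the period-two point of Fibonacci
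renormalization in degree four has zero area. Zhang first obtained this theorem
with computer assistance. We show that orbits in the renormalization tower drift
away from the critical point. The main tools are Parseval's identity and the
Herglotz representation, and the decisive numerical inequality is $e^2<8$.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

A real unimodal map has Fibonacci combinatorics if its critical point makes its
closest returns at the times $1,2,3,5,8,\dots$. In critical degree two the
complex Julia set of such a map has zero area, by work of Lyubich
\cite{Lyubich,LM}. In higher degree the pieces of the critical nest shrink only
at a geometric rate, and the quadratic argument no longer applies.

Avila and Lyubich \cite{AL} showed that the area of a Julia set with periodic
renormalization is decided by comparing the probabilities of landing in a deep
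level and of escaping from it. Dudko and Sutherland \cite{DS} made this
comparison effective for the Feigenbaum map and checked it by computer. Zhang
\cite{Zhang} recently did the same for the quartic Fibonacci map. His proof
validates a numerical solution of the renormalization equation, identifies it
with the canonical one, classifies millions of dyadic cells, and bounds a
distortion kernel on about $4.8\cdot10^7$ pairs of boxes. We know of no other
proof.

We use an older point of view, in which an orbit performs a random walk on the
scales around the critical point. It was developed for Fibonacci maps by Bruin,
Keller, Nowicki and van Strien \cite{BKNS,NS}; see also \cite{MS}. The closest
model for our argument is the work of Levin and \'Swi\k{a}tek \cite{LS} on
Feigenbaum maps. They let the walk run in a tower, in the sense of McMullen
\cite{McTower}, and relate its drift to an average of $\log|H(z)/z|$, where $H$
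is the renormalization fixed point. The average is taken against an invariant
density which is not explicit. We determine the sign of the drift without
knowing any such density.

The \emph{canonical Fibonacci map} $D:U^0\sqcup U^1\to V$ of even degree
$\ell\ge4$ represents the period-two cycle of Fibonacci renormalization. It is
built from the solution of the Cvitanovi\'c--Fibonacci equation
\begin{equation}\label{eq:CF}
 f(z)=-\alpha^{-2}f\bigl(\alpha f(\alpha z)\bigr),\qquad f(0)=1,\qquad 0<\alpha<1,
\end{equation}
studied by Buff \cite{Buff}. Section~\ref{sec:prelim} recalls its definition.

\begin{theorem}[Zero area in degree four; {\cite[Theorem 1.1]{Zhang}}]\label{thm:main}
The canonical Fibonacci map $D$ of critical degree four, defined in
\eqref{eq:D}, satisfies
\[
 \area K(D)=\area J(D)=0 .
\]
\end{theorem}

Here is the idea of the proof. Put $q(z)=f(\alpha z)$. The tower map $T$ equals
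$q/\alpha$ on $V\setminus\alpha V$ and commutes with multiplication by $\alpha$.
Points of $K(D)$ have bounded $T$-orbits. On $V\setminus\alpha V$, one step of
$T$ multiplies $|z|$ by $\alpha^{-1}|q(z)/z|$, so large inward steps occur only
near the zeros of $q$. For a suitable constant $M$, the function $\zeta=Mq(z)/z$
maps a neighborhood of each zero conformally onto the unit disk. A conformal
branch of an iterate of $T$ carries area to a density $|g(\zeta)|^2$ on this
disk, with $g$ holomorphic. The circular means of such a density increase with
the radius, so the average of $\log(1/|\zeta|)$ against it is at most $1/2$.
Thus $\log|z|$ gains on average at least
\[
 \log\frac1{\alpha M}-\frac12 .
\]
Theorem~\ref{thm:criterion} turns this into a zero-area criterion for every even
$\ell\ge4$. For $\ell=4$ we prove that $\alpha\le1/2$ and that one may take
$M=2^{1/4}$. The gain is then positive because $e^2<8$.

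Two things make the proof short. First, the bound $1/2$ holds for every
holomorphic $g$, so no distortion estimate is needed and inverse branches need
not be continued to a larger domain. Second, we never approximate $f$. All
constants come from the Herglotz representation of its inverse, a method due to
Epstein \cite{Epstein}; bounds such as $\alpha\le1/2$ are typical of that method
and may be known. The dynamical input is the description of $D$ in \cite{Buff},
which is also the starting point of \cite{Zhang}. We follow much of the notation
of \cite{Zhang}, but use none of the results proved there.

\begin{remark}[Related results]
Quadratic Julia sets of positive area were constructed by Buff and Ch\'eritat
\cite{BC} and by Avila and Lyubich \cite{ALarea}. The preprint \cite{NS} claimed
positive area for Fibonacci polynomials of large degree, but its proof has a
gap. On the real line, Fibonacci maps have wild attractors for large critical
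order \cite{BKNS}; Dudko and Gaidashev \cite{DG} showed by computer that this
happens at order $5.1$ and not at order $3.8$. We have not verified our
criterion for any $\ell\ge6$, and we claim nothing about the area in those
degrees.
\end{remark}

Part~I constructs the tower map and proves the criterion. Part~II checks its
hypotheses for $\ell=4$. In Section~\ref{sec:poly} we combine
Theorem~\ref{thm:main} with known rigidity results to treat the polynomial
$z^4+c_{\rm Fib}$.

\part*{\Large Part I. A drift criterion in even degree $\ell\ge4$}
\addcontentsline{toc}{part}{Part I. A drift criterion}

\section{Preliminaries: the canonical map and its domains}\label{sec:prelim}

Write $\D_r=\{|z|<r\}$ and $\D=\D_1$, and let $dA$ be planar Lebesgue measure.
Let $f$ be the canonical real-symmetric solution of \eqref{eq:CF}, with
$f(z)=F(z^\ell)$ near $0$ and $F'(0)<0$. Set
\[
 \lambda=\alpha^2,\qquad q(z)=f(\alpha z),\qquad G(z)=q(\alpha z).
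\]
We use three facts from Buff's paper. They are also collected in
\cite[Section 2.2]{Zhang}.

\paragraph{P1. The inverse function.}
(\cite[Section 3.3, Theorem 1, and Section 4.3]{Buff}.) There is a
real-symmetric univalent function $\iota$ on
\[
 \Delta=\C\setminus\bigl((-\infty,-\lambda^{-1}]\cup[\lambda^{-2},\infty)\bigr)
\]
with $\iota(1)=0$ and $\Im\iota(w)<0$ for $\Im w>0$, such that $q$ maps
$E=\{z:z^\ell\in\iota(\Delta)\}$ onto $\Delta$ and
\begin{equation}\label{eq:inverse}
 \iota(q(z))=z^\ell\qquad(z\in E).
\end{equation}

\paragraph{P2. The range.}
(\cite[Section 4.3, Theorem B and Lemmas 6--7]{Buff}.) The first positive zero
$\rho$ of $q$ is an attracting fixed point of $G$. Its immediate basin $B$ is a
bounded quasidisk, invariant under multiplication by $\ell$th roots of unity.
The domain $V=\alpha B$ satisfies $V\subset E\subset B$. The function $q$ is
holomorphic on $B$, the restriction $q:V\to B$ is proper of degree $\ell$ with
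only critical point $0$, and
\begin{equation}\label{eq:linear}
 q(G(z))=-\lambda q(z)\qquad(z\in B).
\end{equation}

\paragraph{P3. The branches.}
(\cite[Section 4.4, Theorem C]{Buff}.) Put $Z=\alpha V$ and
$U^0=\alpha^2(G|_B)^{-1}(V)\subset Z$. The set $(q|_V)^{-1}(Z)$ has a component
$U^1$ containing $1$. It satisfies $U^1\cap Z=\varnothing$ and $q(Z)=U^1$, and
$q:U^1\to Z$ is conformal. The canonical map is the generalized polynomial-like
map
\begin{equation}\label{eq:D}
 D:U^0\sqcup U^1\to V,\qquad D=f\ \text{on }U^0,\qquad D=\alpha^{-1}q\ \text{on }U^1 .
\end{equation}

\medskip
The filled Julia set $K=K(D)$ consists of the points whose $D$-orbit never
leaves $U^0\cup U^1$. It is compact, so it contains $J(D)=\partial K$.

By \eqref{eq:inverse} and rotational symmetry, the fiber of $q|_V$ over $w\in B$
is the set of all $\ell$th roots of $\iota(w)$. Since $Z$ is invariant under
these rotations and $q(Z)=U^1$, we get
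\begin{equation}\label{eq:fiber}
 (q|_V)^{-1}(U^1)=Z .
\end{equation}

\section{The tower map and its pullbacks}\label{sec:tower}

For $n\in\Z$ put
\[
 V_n=\alpha^nV,\qquad A_n=V_n\setminus V_{n+1},\qquad Y_n=\alpha^nU^1\subset A_n,
 \qquad q_n(z)=\alpha^{n-1}q(\alpha^{-n}z).
\]
The domains $V_n$ decrease with $n$, and the sets $A_n$ partition
$\C\setminus\{0\}$. The map $q_n:V_n\to V_{n-2}$ is proper of degree $\ell$, and
its only critical value $\alpha^{n-1}$ lies in $Y_{n-1}$. By \eqref{eq:fiber}
and P3,
\begin{equation}\label{eq:levels}
 q_n^{-1}(Y_{n-1})=V_{n+1},\qquad
 Y_n\text{ is a component of }q_n^{-1}(V_n).
\end{equation}
Define the \emph{tower map} $T:\C\to\C$ by
\[
 T=q_n\ \text{on }A_n,\qquad T(0)=0 .
\]
Then $T(\alpha z)=\alpha T(z)$, $T(-z)=T(z)$, and
$T(A_n)=V_{n-2}\setminus Y_{n-1}$.

\subsection{Orbits of the filled Julia set}

\begin{lemma}[Bounded tower orbits]\label{lem:bounded}
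If $z\in K$, then $T^kz\in V$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Put $K^\pm=K\cup(-K)\subset V$. Since $T$ is even, it suffices to show that
$T(K)\subset K^\pm$. The set $K\cap A_0$ lies in $U^1$, where $T=q_0=D$. It
remains to prove that
\begin{equation}\label{eq:survive}
 q_n(K\cap V_n)\subset K^\pm\qquad(n\ge1).
\end{equation}
Rescaling \eqref{eq:linear} gives the Fibonacci relation
\[
 q_{n+1}=-q_{n-1}\circ q_n\quad\text{on }V_{n+1},
 \qquad\text{where } q_n(V_{n+1})=Y_{n-1}\subset V_{n-1}.
\]
The set $K\cap V_1$ lies in $U^0$, where $q_1=f=D$. This proves
\eqref{eq:survive} for $n=1$. If $z\in K\cap V_2$, then $q_1(z)=D(z)\in U^1$, so
$q_2(z)=-D^2(z)$. This is the case $n=2$. Finally let $n\ge2$, assume
\eqref{eq:survive} for $n-1$ and $n$, and take $z\in K\cap V_{n+1}$. One of the
points $\pm q_n(z)$ lies in $K\cap V_{n-1}$. As $q_{n-1}$ is even, the relation
gives $q_{n+1}(z)\in K^\pm$.
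\end{proof}

\subsection{Conformal copies}

A \emph{Markov disk} is a simply connected domain contained in $Y_n$ or in
$A_n\setminus Y_n$ for some $n$. A \emph{$k$-copy} of a domain $W$ is a domain
which lies in a single set $A_m$ and is mapped conformally onto $W$ by $T^k$.

\begin{lemma}[Decomposition of a pullback]\label{lem:pullback}
Let $W\subset A_n$ be a simply connected domain and let $k\ge0$. Then
$T^{-k}(W)$ is the disjoint union of countably many $k$-copies of $W$ and a set
$S$ with $T^k(S)\subset W\setminus Y_n$. If $W$ is a Markov disk, one can take
$S=\varnothing$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Consider one step. If $m\ne n+1$, then $Y_{m-1}$
misses $A_n$, so $T(A_m)=V_{m-2}\setminus Y_{m-1}$ either contains $W$ or is
disjoint from it. For $m=n+1$ we have $T(A_m)\cap A_n=A_n\setminus Y_n$, so the
same alternative holds if $W$ is a Markov disk.

Suppose that $W\subset T(A_m)$. Then $W$ does not contain the critical value of
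$q_m$, and by \eqref{eq:levels} the set $T^{-1}(W)\cap A_m=q_m^{-1}(W)$ consists
of $\ell$ disjoint $1$-copies of $W$. Each such copy $W'$ is a Markov disk.
Indeed, if $W'$ meets $Y_m$, then $W$ meets $V_m$, and hence
$W\subset A_n\subset V_m$. So $W'$ is a connected subset of $q_m^{-1}(V_m)$, and
$W'\subset Y_m$ by \eqref{eq:levels}.

The preimage of a Markov disk is therefore a countable disjoint union of Markov
disks which are $1$-copies of it. Induction proves the last assertion. For a
general $W$, set $S_1=T^{-1}(W)\cap A_{n+1}$, so that
$T(S_1)\subset W\setminus Y_n$. The rest of $T^{-1}(W)$ is a disjoint union of
Markov disks which are $1$-copies of $W$. Pull these back $k-1$ more times and
put $S=T^{-(k-1)}(S_1)$.
\end{proof}

\section{Decay of a weighted area and the criterion}\label{sec:criterion}

Throughout this section we assume that there are numbers $0<p<1\le M$ with the
following properties.
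\begin{enumerate}[label=(C\arabic*)]
\item $\D\subset B$, and $|\iota|\le M^\ell$ on $\D$.
\item $Z\subset\D_p$, and $|\iota|\ge p^\ell$ on $\D_p$.
\item $\alpha M<\min\{p,\,e^{-1/2}\}$.
\end{enumerate}
By \eqref{eq:inverse}, every $z\in V$ then satisfies
\begin{equation}\label{eq:two}
 |q(z)|<1\ \Longrightarrow\ |z|\le M,\qquad\qquad
 |z|<p\ \Longrightarrow\ |q(z)|\ge p .
\end{equation}

\subsection{Disks around the zeros of $q$}

The function $\iota$ does not vanish on $\D$, so it has $\ell$ holomorphic
$\ell$th roots $\psi_0,\dots,\psi_{\ell-1}$ there. These are the inverse
branches of $q|_V$ over $\D$, and their images are pairwise disjoint. The domain
$U^1$ is connected and $q(U^1)=Z\subset\D$, so we can number them so that
$U^1=\psi_0(Z)$. Put
\[
 \Omega_j=\{z\in\psi_j(\D):M|q(z)|<|z|\}\qquad(0\le j<\ell).
\]

\begin{lemma}[A conformal coordinate]\label{lem:disks}
The function $\zeta=Mq(z)/z$ maps each $\Omega_j$ conformally onto $\D$.
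Moreover $\Omega_j\subset A_0\setminus\D_p$, and $\Omega_j$ is a Markov disk for
$j\ne0$.
\end{lemma}

\begin{proof}
Fix $\zeta\in\D$. On any circle $|w|=R$ with $|\zeta|<R<1$ we have
$|\zeta\psi_j(w)|<|Mw|$, by (C1). By Rouch\'e's theorem the equation
$Mw=\zeta\psi_j(w)$ has exactly one solution $w\in\D$. Writing $z=\psi_j(w)$, we
see that $Mq(z)/z$ is a holomorphic bijection from $\Omega_j$ to $\D$.

On $\Omega_j$ we have $|q(z)|<|z|$, so $|z|\ge p$ by \eqref{eq:two}. In
particular $\Omega_j$ misses $Z$. For $j\ne0$ it also misses
$U^1\subset\psi_0(\D)$.
\end{proof}

\subsection{The weight}

We measure the size of a point by
\[
 N(z)=\max\{|z|,\alpha^np\}\quad(z\in A_n),\qquad N(0)=0 .
\]
Then $N(\alpha z)=\alpha N(z)$ and $N(z)\ge|z|$. We have $N\ge p$ outside $Z$,
and $N<p/\alpha$ on $V$ by (C2). We use $N$ in place of $|z|$ to control the set
$\Omega_0\setminus U^1$, where Lemma~\ref{lem:pullback} leaves a remainder. Put
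\[
 \kappa=\max\{p,\ \alpha M/p\}<1 .
\]

\begin{lemma}[Pointwise estimate]\label{lem:pointwise}
Let $z\in A_0$. If $z\notin\bigcup_j\Omega_j$, or if $z\in\Omega_0\setminus U^1$,
then $N(z)\le\kappa N(Tz)$.
\end{lemma}

\begin{proof}
Note that $N(Tz)=N(q(z))/\alpha$. If $|q(z)|\ge1$, then
$N(z)<p/\alpha\le pN(Tz)$. So assume $|q(z)|<1$. Then $N(z)\le M$ by
\eqref{eq:two}.

If $|z|<p$, then $|q(z)|\ge p$. If $z\in\Omega_0\setminus U^1$, then
$q(z)\notin Z$, because $U^1=\psi_0(Z)$. In both cases $N(q(z))\ge p$, and so
$N(z)\le M\le(\alpha M/p)N(Tz)$.

In the remaining case $|z|\ge p$, and $z$ lies in some $\psi_j(\D)$ but not in
$\Omega_j$. Then $N(z)=|z|\le M|q(z)|\le\alpha MN(Tz)$.
\end{proof}

\begin{lemma}[Integral estimate]\label{lem:integral}
Let $0<s<2$ and let $h$ be holomorphic on $\Omega_j$. Then
\[
 \int_{\Omega_j}N(Tz)^{-s}|h(z)|^2\,dA\le
 \frac{2(\alpha M)^s}{2-s}\int_{\Omega_j}N(z)^{-s}|h(z)|^2\,dA .
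\]
\end{lemma}

\begin{proof}
Let $z=z(\zeta)$ be the inverse of the coordinate in Lemma~\ref{lem:disks}. On
$\Omega_j$ we have $N(z)=|z|$ and $N(Tz)\ge|q(z)|/\alpha=|\zeta||z|/(\alpha M)$.
Since $z(\zeta)$ does not vanish, we may form the holomorphic function
\[
 g(\zeta)=h(z(\zeta))\,z(\zeta)^{-s/2}\,z'(\zeta)=\sum_{m\ge0}g_m\zeta^m
 \qquad(\zeta\in\D).
\]
The integral on the right of the lemma is $\int_\D|g|^2dA$, and the one on the
left is at most $(\alpha M)^s\int_\D|\zeta|^{-s}|g|^2dA$. By Parseval's identity,
\[
 \int_\D|\zeta|^{-s}|g|^2\,dA=\sum_{m\ge0}\frac{2\pi|g_m|^2}{2m+2-s}
 \le\frac2{2-s}\sum_{m\ge0}\frac{2\pi|g_m|^2}{2m+2}
 =\frac2{2-s}\int_\D|g|^2\,dA .\qedhere
\]
\end{proof}

\subsection{The recurrence}

\begin{theorem}[Zero-area criterion]\label{thm:criterion}
Assume \textup{(C1)--(C3)}. There are $s\in(0,2)$ and $\theta<1$ such that the
integrals
\[
 I_k=\int_VN(T^kz)^{-s}\,dA(z)
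\]
are finite and satisfy $I_{k+1}\le\theta I_k$ for all $k\ge0$. Consequently
$\area K(D)=\area J(D)=0$.
\end{theorem}

\begin{proof}
The function $s\mapsto2(\alpha M)^s/(2-s)$ equals $1$ at $s=0$, and its
derivative there is $\log(\alpha M)+\frac12$. This is negative by (C3). So for a
small $s>0$,
\[
 \theta=\max\Bigl\{\kappa^s,\ \frac{2(\alpha M)^s}{2-s}\Bigr\}<1 .
\]
Also $I_0\le\int_V|z|^{-s}dA<\infty$. Only countably many points are eventually
mapped to $0$, and we ignore them.

Fix $k$, and apply Lemma~\ref{lem:pullback} to each of the pairwise disjoint
domains $\alpha^n\Omega_j$, taking $S=\varnothing$ when $j\ne0$. Each resulting
$k$-copy lies in a single $A_m$, so it is contained in $V$ or disjoint from $V$.
Let $\mathcal Q$ be the countable disjoint family of those contained in $V$.

Let $Q\in\mathcal Q$ be a copy of $\alpha^n\Omega_j$, and let
$\phi:\Omega_j\to Q$ be the inverse of $\alpha^{-n}T^k$. Since $T$ and $N$
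commute with multiplication by $\alpha$, Lemma~\ref{lem:integral} with $h=\phi'$
gives
\begin{align*}
 \int_QN(T^{k+1}z)^{-s}\,dA
 &=\alpha^{-ns}\int_{\Omega_j}N(Tu)^{-s}|\phi'(u)|^2\,dA\\
 &\le\theta\,\alpha^{-ns}\int_{\Omega_j}N(u)^{-s}|\phi'(u)|^2\,dA
 =\theta\int_QN(T^kz)^{-s}\,dA .
\end{align*}

Now let $z\in V$ lie in no member of $\mathcal Q$, and write $T^kz=\alpha^nu$
with $u\in A_0$. Either $u\notin\bigcup_j\Omega_j$, or $z$ lies in the remainder
$S$ for $\alpha^n\Omega_0$, in which case $u\in\Omega_0\setminus U^1$. In both
cases Lemma~\ref{lem:pointwise} gives
$N(T^{k+1}z)^{-s}\le\theta N(T^kz)^{-s}$. Adding the two contributions proves
$I_{k+1}\le\theta I_k$.

For $z\in K$, Lemma~\ref{lem:bounded} gives $T^kz\in V$, so $N(T^kz)<p/\alpha$.
Therefore
\[
 \area K\le(p/\alpha)^sI_k\le(p/\alpha)^s\,\theta^kI_0\qquad(k\ge0).
\]
Letting $k\to\infty$ shows that $K$, and with it $J(D)\subset K$, has area zero.
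\end{proof}

\part*{\Large Part II. The quartic case}
\addcontentsline{toc}{part}{Part II. The quartic case}

\section{Herglotz bounds for the canonical solution}\label{sec:herglotz}

From now on $\ell=4$.

\subsection{The integral representation}

We recall the Herglotz representation \cite[Chapter II]{Donoghue}. A holomorphic
self-map of the upper half-plane has the form
\[
 a+bw+\int_{\mathbb R}\Bigl(\frac1{x-w}-\frac x{1+x^2}\Bigr)d\mu(x),
\]
where $a\in\mathbb R$, $b\ge0$, and $\mu$ is a positive measure with
$\int(1+x^2)^{-1}d\mu<\infty$. The measure $\mu$ vanishes on any open interval
across which the map continues analytically with real values. Apply this to
$-\iota$, subtract the value at $w=1$, and substitute $t=1/x$. By P1 we obtain
\begin{equation}\label{eq:rep}
 \iota(w)=\int m_t(w)\,d\sigma(t)\quad(w\in\Delta),\qquad
 m_t(w)=\frac{1-w}{1-tw},
\end{equation}
with a finite positive measure $\sigma$ on $[-\lambda,\lambda^2]$. Explicitly,
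$\sigma$ is the image of $d\mu(x)/(x(x-1))$ plus an atom of mass $b$ at $0$.
Since $m_t'(w)=-(1-t)/(1-tw)^2$, the function $\iota$ is strictly decreasing on
$(-\lambda^{-1},\lambda^{-2})$.

\begin{lemma}[Bounds on disks]\label{lem:circle}
If $|w|\le R<1/\lambda$, then $\iota(R)\le|\iota(w)|\le\iota(-R)$.
\end{lemma}

\begin{proof}
For $t\in[-\lambda,\lambda^2]$ the pole of the real M\"obius map $m_t$ lies
outside $\overline{\D_R}$. So $m_t$ maps $\overline{\D_R}$ onto the closed disk
with diameter $[m_t(R),m_t(-R)]$. The center of this disk is
$(1-tR^2)/(1-t^2R^2)>0$. Hence $\Re m_t(w)\ge m_t(R)$ and
$|m_t(w)|\le m_t(-R)$. Now integrate.
\end{proof}

\subsection{The scaling factor}

By \eqref{eq:inverse},
\begin{equation}\label{eq:G}
 \iota(G(z))=\lambda^2z^4\qquad(z\in B).
\end{equation}

\begin{lemma}[Exact values]\label{lem:values}
We have $0<\rho<1$ and
\[
 \iota(-\lambda)=1,\qquad \iota(0)=\rho^4,\qquad
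 \iota(\rho)=\lambda^2\rho^4,\qquad \iota'(\rho)=-4\lambda\rho^3 .
\]
In particular $\sigma$ has total mass $\rho^4$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:linear} at $z=0$ gives $q(1)=-\lambda$. As $1\in V\subset E$,
we get $\iota(-\lambda)=1$. The segment $[0,\iota(0)^{1/4}]$ lies in $E$, and
$q$ decreases on it from $1$ to $0$. So $\iota(0)=\rho^4$, and $q'(\rho)\ne0$ by
\eqref{eq:inverse}. Differentiating \eqref{eq:linear} at the fixed point $\rho$
now gives $G'(\rho)=-\lambda$. The last two values follow from \eqref{eq:G} and
its derivative at $\rho$. Finally $\iota(\rho)>0=\iota(1)$ gives $\rho<1$.
\end{proof}

\begin{proposition}[Three bounds]\label{prop:bounds}
We have $\lambda\le\frac14$, $\ \rho^4\ge\frac34$, and $\iota(-1)\le2$.
\end{proposition}

\begin{proof}
Let $t\in[-\lambda,\lambda^2]$. We have
$m_t(\rho)\le(1-\rho)/(1-\lambda^2\rho)$. Integrating gives
$\lambda^2\le(1-\rho)/(1-\lambda^2\rho)$, which rearranges to
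$\rho(1+\lambda^2)\le1$. Thus $\rho(1+t)\le1$, and so
\[
 (1-t\rho)^2\ge1-2t\rho\ge\rho(1-t).
\]
This says that $-m_t'(\rho)\le1/\rho$. Integrating gives
$4\lambda\rho^3\le\rho^3$, which is the first bound.

Next, $m_t(-\lambda)=(1+\lambda)/(1+\lambda t)\le1/(1-\lambda)$. Hence
$1=\iota(-\lambda)\le\rho^4/(1-\lambda)$, and $\rho^4\ge1-\lambda\ge\frac34$.

Finally, $(1+t)(1+\lambda)-(1+\lambda t)=t+\lambda\ge0$, and therefore
$m_t(-1)=2/(1+t)\le2m_t(-\lambda)$. So $\iota(-1)\le2\iota(-\lambda)=2$.
\end{proof}

\section{Round enclosures and the final comparison}\label{sec:enclosures}

\subsection{An inner disk}

\begin{lemma}[The basin contains the unit disk]\label{lem:inner}
We have $\D\subset B$.
\end{lemma}

\begin{proof}
Let $|w|=15/4<1/\lambda$. For $t\in[-\lambda,\lambda^2]$ we have $|tw|<1$, and
hence $\Re\frac1{1-tw}>\frac12$. By \eqref{eq:rep} and
Proposition~\ref{prop:bounds},
\[
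 |\iota(w)|\ge|1-w|\cdot\frac{\rho^4}2\ge\frac{11}4\cdot\frac38>1 .
\]
Since $\iota(1)=0$, Rouch\'e's theorem shows that $\iota$ takes every value of
$\D$ inside this circle. Thus $\D\subset E\subset B$.
\end{proof}

\subsection{An outer disk}

The function $\iota(x)-x^4$ decreases on $[0,1]$ from $\rho^4$ to $-1$. Let $p$
be its zero. By \eqref{eq:rep} and Proposition~\ref{prop:bounds},
\[
 \iota(2/3)\ge\frac34\cdot\frac{1/3}{1+1/6}=\frac3{14}>\frac{16}{81}=(2/3)^4 ,
\]
so that
\begin{equation}\label{eq:p}
 \iota(p)=p^4,\qquad 2/3<p<1 .
\end{equation}

\begin{lemma}[Enclosure of the central domain]\label{lem:outer}
We have $Z\subset\D_p$.
\end{lemma}

\begin{proof}
For real $z$ near $0$ put $w=q(G(z))=-\lambda q(z)$. The point $G(z)$ is close
to $1\in E$, so $G(z)=\iota(w)^{1/4}$. Also $z^4=\iota(-w/\lambda)$. Thus
\eqref{eq:G} becomes
\[
 \iota\bigl(\iota(w)^{1/4}\bigr)=\lambda^2\,\iota(-w/\lambda),
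\]
and this holds for $w$ in an interval with left endpoint $-\lambda$. Both sides
are real analytic on $(-\lambda,1)$, where $0<\iota<1$, so the identity holds on
all of that interval. Take $w=p$ and put $R=p/\lambda$. We obtain
\[
 \iota(-R)=p^4/\lambda^2=\lambda^2R^4,\qquad \rho<R<1/\lambda .
\]
If $z\in B$ and $|G(z)|\le R$, then \eqref{eq:G} and Lemma~\ref{lem:circle} give
$\lambda^2|z|^4\le\iota(-R)$, that is, $|z|\le R$. Every $G$-orbit in $B$
converges to $\rho\in\D_R$. Going backward along the orbit shows that
$B\subset\overline{\D_R}$. As $B$ is open, $B\subset\D_R$, and so
$Z=\lambda B\subset\D_p$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $M=2^{1/4}$, and $p$ as in \eqref{eq:p}. By Lemma~\ref{lem:circle} and
Proposition~\ref{prop:bounds}, $|\iota|\le\iota(-1)\le2$ on $\D$. With
Lemma~\ref{lem:inner} this gives (C1). By Lemma~\ref{lem:circle},
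$|\iota|\ge\iota(p)=p^4$ on $\D_p$. With Lemma~\ref{lem:outer} this gives (C2).
Finally
\[
 (\alpha M)^4=2\lambda^2\le\frac18,\qquad
 \frac18<\frac{16}{81}<p^4,\qquad \frac18<e^{-2},
\]
which is (C3). Theorem~\ref{thm:criterion} now gives
$\area K(D)=\area J(D)=0$.
\end{proof}

\section{Application to the Fibonacci polynomial}\label{sec:poly}

This section is not needed for Theorem~\ref{thm:main}. Let
$P(z)=z^4+c_{\rm Fib}$ be the real quartic Fibonacci polynomial, and let $X$ be
the closure of the orbit of $0$. We quote three known facts.
\begin{enumerate}[label=(F\arabic*)]
\item $X$ is a minimal Cantor set \cite[Section 2]{NS}.
\item For almost every $z\in J(P)$, the distance from $P^n(z)$ to $X$ tends to
zero \cite[Theorem 3.9]{McMullen}.
\item Sufficiently deep Fibonacci renormalizations of $P$ are quasiconformally
conjugate to the maps of the period-two cycle \cite[Theorem 2 and Section 11 of
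the arXiv version]{Smania}. We use this in the following form. There are a
nonempty, compact, relatively open set $X_0\subset X$, a map $g$ defined near
$X_0$ which is locally a positive iterate of $P$, and a quasiconformal
homeomorphism $h$ defined near $X_0$, such that $g(X_0)\subset X_0$,
$h(X_0)\subset K(D)$, and $h\circ g=D\circ h$ near $X_0$.
\end{enumerate}

\begin{corollary}[Announced in the abstract of \cite{Zhang}]
The Julia set of $z^4+c_{\rm Fib}$ has zero area.
\end{corollary}

\begin{proof}
Let $\mathcal U$ be the $\varepsilon$-neighborhood of $X_0$. Choose
$\varepsilon$ so small that the conjugacy holds on $\mathcal U$, that
$h(\mathcal U)\subset U^0\cup U^1$, and that $g(\mathcal U)$ has distance more
than $\varepsilon$ from $X\setminus X_0$. Let $z$ be as in (F2). By (F1) its
orbit accumulates on all of $X$. So some iterate $y=P^n(z)$ lies in
$\mathcal U$, with all later iterates at distance less than $\varepsilon$ from
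$X$. The point $g(y)$ is one of these later iterates, so it lies in
$\mathcal U$. By induction the whole $g$-orbit of $y$ stays in $\mathcal U$, and
hence $h(y)\in K(D)$. Thus almost every point of $J(P)$ belongs to
$\bigcup_{n\ge0}P^{-n}\bigl(h^{-1}(K(D))\bigr)$. This set is null by
Theorem~\ref{thm:main}, since preimages of null sets under quasiconformal maps
and nonconstant polynomials are null.
\end{proof}

\end{document}
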